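\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}[2]{\langle #1,\, #2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\odim}{odim}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\nddim}{nddim}

\begin{document}

\title[Embedding Dimension Vectors from One Family of Codes]{Embedding Dimension Vectors of Neural Codes from a Single Family}
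\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeffs proved that whenever $2\le a,b\le c\le\infty$, some neural code has open, closed, and non-degenerate embedding dimensions $a$, $b$, and $c$. We give a short, self-contained proof. For each $2\le d\le\infty$ we define one code with embedding dimensions $(2,2,d)$. Adding a single neuron changes them to $(d,2,d)$, and adding a different single neuron changes them to $(2,d,d)$. Three explicit realizations supply all the upper bounds, and one affine independence argument supplies the lower bound $d$ in every case, finite or infinite.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Convex neural codes were introduced by Curto, Itskov, Veliz-Cuba, and Youngs \cite{CIVY} as a model for place cells, neurons which are active in roughly convex regions of an animal's surroundings. Whether a code can be drawn with convex sets depends on whether the sets are to be open or closed \cite{CGIK,LSW}. Jeffs \cite{Jeffs} determined how much the required dimension can depend on this choice, and our aim is to simplify the proof of that result. We first fix terminology, writing $[n]=\{1,\ldots,n\}$.

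\begin{definition}
A \emph{code} is a family $\C$ of subsets of a finite \emph{base set}, with $\emptyset\in\C$. Its members are \emph{codewords}. Given convex sets $X_i\subseteq\R^m$ indexed by the base set, we say that $\{i\mid p\in X_i\}$ \emph{arises} at the point $p$. The $X_i$ form a \emph{realization} of $\C$ if the sets arising in $\R^m$ are precisely the codewords of $\C$. A realization is \emph{open} or \emph{closed} if all the $X_i$ are.
\end{definition}

\begin{definition}
A closed realization is \emph{non-degenerate} if the interiors of its sets realize the same code, and an open one is non-degenerate if the closures do. We write $\odim(\C)$, $\cdim(\C)$, and $\nddim(\C)$ for the least dimension in which $\C$ has an open, a closed, and a non-degenerate realization, with value $\infty$ when there is none. These three numbers, in this order, form the \emph{embedding dimension vector} of $\C$.
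\end{definition}

This is the definition of non-degeneracy used in \cite{Jeffs}. It agrees with the original one from \cite{CGIK} by a theorem of Chan, Johnston, Lent, Ruys de Perez, and Shiu \cite{CJLRS}. An open convex set is the interior of its closure, so non-degenerate realizations may always be taken closed. Clearly
\begin{equation}\label{eq:max}
\max\{\odim(\C),\cdim(\C)\}\le\nddim(\C).
\end{equation}

\begin{theorem}[{Jeffs \cite[Theorem 1.9]{Jeffs}}]\label{thm:main}
If $2\le a,b,c\le\infty$ and $\max\{a,b\}\le c$, then $(a,b,c)$ is the embedding dimension vector of some code.
\end{theorem}

We keep the first step of the original proof \cite[Proposition 1.10]{Jeffs}.

\begin{proposition}\label{prop:union}
If $\C$ and $\D$ have disjoint base sets, then each embedding dimension of $\C\cup\D$ is the larger of the corresponding dimensions of $\C$ and $\D$.
\end{proposition}

\begin{proof}
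Deleting sets from a realization of $\C\cup\D$ gives realizations of $\C$ and $\D$ of the same type. Conversely, take realizations of $\C$ and $\D$ of one type. Equalize their dimensions by taking products with a Euclidean space, intersect their sets with an open or closed ball large enough that no codeword is lost, and translate the two realizations apart. These operations commute with taking interiors, so for a large ball non-degeneracy is preserved too.
\end{proof}

Since $(a,b,c)$ is the coordinatewise maximum of $(a,2,a)$, $(2,b,b)$, and $(2,2,c)$, it is enough to obtain $(2,2,d)$, $(d,2,d)$, and $(2,d,d)$ for $2\le d\le\infty$. In \cite{Jeffs} this is done with three families of codes for finite $d$ and three further codes for $d=\infty$. The lower bounds there are imported from work on sunflower codes \cite{Phenomena}, rigid structures \cite{CJLRS}, and non-monotonicity \cite{GJMS}, and from two non-convexity theorems \cite{CGIK,LSW}. We treat all six cases together. Section \ref{sec:codes} defines the codes, Section \ref{sec:real} realizes them, and Section \ref{sec:lower} proves the lower bounds from scratch. Only textbook facts about convex sets are assumed.

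The guiding idea is due to Jeffs: let a chain of sets cross the petals of a sunflower, so that the chain can bend around a polygon when the sets are open but must be straight when they are closed. Thickened coordinate axes, and the device of cutting a corner off the center of the sunflower, appear in \cite{GJMS} and \cite{Jeffs}. Our chain is a linear version of a cyclic code from \cite{CGIK}, and it is a rigid structure in the sense of \cite{CJLRS}. Our code for $d=\infty$ uses the same obstruction as \cite{LSW} and \cite[Theorem 5.3]{Jeffs}. What we add is a single family in which these ideas fit together, realizations that can be checked with almost no computation, and short direct proofs of the convexity facts involved.

\section{Constructing the Codes $\C_d$, $\C_d^\tau$, and $\C_d^\eta$}\label{sec:codes}

Fix $2\le d\le\infty$. Put $n=d$ if $d$ is finite, and $n=3$ if $d=\infty$. Let
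\[
J=\{2,3,\ldots,3n+1\},\qquad W_i=\{3i-1,\,3i,\,3i+1\}\quad\text{for } i\in[n],
\]
so that the $W_i$ partition $J$. A \emph{run} is a set of two or three consecutive elements of $J$, and $\bar R$ denotes the average of the elements of a run $R$. Let $A=\{\alpha_1,\ldots,\alpha_n\}$ be a set of formal symbols, and let $\tau$ and $\eta$ be two more.

\begin{definition}\label{def:codes}
For finite $d$, the code $\C_d$ on the base set $A\cup J$ has the codewords
\begin{itemize}
\item[(i)] $\emptyset$, $A$, and $\{\alpha_i\}$ for $i\in[n]$,
\item[(ii)] all runs,
\item[(iii)] $\{\alpha_i\}\cup W_i$ for $i\in[n]$.
\end{itemize}
The code $\C_\infty$ is obtained from $\C_3$ by replacing the run $W_2=\{5,6,7\}$ with the two codewords $\{\alpha_2,5,6\}$ and $\{\alpha_2,6,7\}$. For every $d$, the code $\C_d^\tau$ is obtained from $\C_d$ by inserting $\tau$ into each codeword that meets $J$, and
\[
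\C_d^\eta=\{\sigma\cup\{\eta\}\mid\sigma\in\C_d\}\cup\{\emptyset,A\}.
\]
\end{definition}

\begin{example}
Omitting braces, $\C_2$ consists of
\[
\emptyset,\ \ \alpha_1\alpha_2,\ \ \alpha_1,\ \ \alpha_2,\quad 23,\ 234,\ 34,\ 345,\ 45,\ 456,\ 56,\ 567,\ 67,\quad \alpha_1\,234,\ \ \alpha_2\,567.
\]
\end{example}

In a realization of $\C_d$, let $P_i$ be the set indexed by $\alpha_i$, and $B_j$ the set indexed by $j\in J$. We call the $P_i$ \emph{petals}. Any two of them intersect in the same nonempty set $K$, the \emph{center}. The \emph{chain} $T=\bigcup_{j\in J}B_j$ meets every petal and misses $K$. For each $p\in T$, the set $R(p)=\{j\mid p\in B_j\}$ is a run.

By Definition \ref{def:codes}, the realizations of the other two codes are as follows.
\begin{itemize}
\item[($\tau$)] A realization of $\C_d^\tau$ is a realization of $\C_d$ whose chain is convex, with $T$ assigned to $\tau$.
\item[($\eta$)] A realization of $\C_d^\eta$ is a realization of $\C_d$ together with a convex set $Y$, assigned to $\eta$. The requirements are that $Y$ contain $T$ and every $P_i\setminus K$, and that each of the codewords $\emptyset$ and $A$ of $\C_d$ arise both inside and outside $Y$.
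\end{itemize}

Informally, dimension $d$ is forced as soon as the chain is convex and the center is thick. Open sets can escape by bending the chain, which $\tau$ forbids. Closed sets can escape by shrinking the center to a point, which $\eta$ forbids. Non-degenerate realizations have neither escape.

\section{Constructing the Realizations}\label{sec:real}

In our first two realizations the chain is cut out by intervals, and we use the following immediate fact.
\begin{itemize}
\item[($*$)] For real $u\in[2,3n+1]$, the set $\{j\in J : |u-j|\le 5/4\}$ is a run, and it equals $R$ whenever $|u-\bar R|<1/4$. The same holds with $|u-j|<5/4$.
\end{itemize}

\begin{proposition}\label{prop:closed}
For $2\le d\le\infty$, the code $\C_d^\tau$ has a closed realization in $\R^2$.
\end{proposition}

\begin{proof}
Regard $\R$ as the horizontal axis, and fix a point $o$ off this axis. Let
\[
B_j=\{u\in[2,3n+1] : |u-j|\le 5/4\},
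\]
and let $P_i$ be the segment from $o$ to $3i$. If $d=\infty$, enlarge $P_2$ to the triangle with apex $o$ and base $[11/2,13/2]$. Petals meet one another only at $o$, so the codewords arising off the chain are those of type (i). The chain $[2,3n+1]$ is convex.

For finite $d$, the petals meet the chain only at the points $3i$, so ($*$) shows that the codewords on the chain are those of types (ii) and (iii). For $d=\infty$, the base of $P_2$ carries exactly the runs $\{5,6\}$, $W_2$, and $\{6,7\}$. It contains every point carrying $W_2$, since such points satisfy $|u-6|\le1/4$. Every other run $R$ still arises outside the petals, at one of the points $\bar R\pm1/5$. Now apply ($\tau$).
\end{proof}

\begin{proposition}\label{prop:nondeg}
For $2\le d<\infty$, the codes $\C_d$, $\C_d^\tau$, and $\C_d^\eta$ have non-degenerate realizations in $\R^d$.
\end{proposition}

\begin{proof}
Let $\eps=1/(20d^2)$, $s(x)=\sum_k x_k$, and $\ell(x)=\sum_k 3k\,x_k$. Define
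\begin{align*}
P_i&=\{x : x_i\ge0,\ \ 0\le x_k\le\eps\text{ for }k\ne i\}, & Y&=\{s\ge\eps\},\\
T&=\{1\le s\le1+\eps,\ \ 2\le\ell\le3d+1\}, & B_j&=T\cap\{|\ell-j|\le5/4\}.
\end{align*}
The interiors of these polyhedra are given by the corresponding strict inequalities. We treat the polyhedra and their interiors simultaneously, which will prove non-degeneracy.

Any two petals intersect in the closed or open cube $K$ of side $\eps$, which misses $T$. By ($*$), the convex set $T$ is the union of the $B_j$, and each of its points carries a run. At a point of $P_i$ with $1\le s\le1+\eps$ we have
\[
|\ell-3i|\le\sum_{k\ne i}3|k-i|\,x_k+3i(s-1)\le3d^2\eps<1/5,
\]
so the run there is $W_i$. Thus only codewords of $\C_d$ arise.

All of them do arise. The line on which $x_k=\eps/2$ for all $k\ne i$ passes through $\emptyset$, $A$, $\{\alpha_i\}$, and $\{\alpha_i\}\cup W_i$. Since $s$ and $\ell$ are linearly independent, for each run $R$ there is a point with $s=1+\eps/2$ and $\ell=\bar R+1/5$. This point carries $R$, and by the estimate above it lies in no petal. We have therefore realized $\C_d$ and $\C_d^\tau$.

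Finally, $Y$ contains $T$ and every $P_i\setminus K$. The hyperplane $s=\eps$ cuts through the cube $K$, and it separates the points $\pm(1,\ldots,1)$, at both of which $\emptyset$ arises. So ($\eta$) applies.
\end{proof}

In the last realization we bend the chain around a polygon whose sides are tangent to a parabola.

\begin{proposition}\label{prop:open}
For $2\le d\le\infty$, the code $\C_d^\eta$ has an open realization in $\R^2$.
\end{proposition}

\begin{proof}
Let $t=x^2-y$, and write $\pt{x}{t}$ for the point $(x,y)$ with given values of $x$ and $t$. Every set $\{t<c\}$ is open and convex, and the functions
\[
f_i=t-(x-3i)^2=6ix-9i^2-y\qquad(i\in[n])
\]
are affine. So with $D=\{2<x<3n+1,\ t<6\}$, the following sets are open and convex:
\begin{align*}
B_j&=D\cap\{f_i>0,\ \ |x-j|<3/2\}\qquad\text{for }j\in W_i,\\
P_i&=D\cap\{t<1/4,\ \ f_k<0\text{ for all }k\ne i\}.
\end{align*}
If $d=\infty$, omit the condition $t<1/4$ from $P_2$. In either case any two petals intersect in $K=D\cap\{t<1/4,\ f_k<0\text{ for all }k\}$. This set misses the chain and contains $D\cap\{t<0\}$. As $\{\alpha_i\}$ arises at $\pt{3i}{0}$, the codewords off the chain are those of type (i).

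Next we check that $R(p)$ is a run for each $p\in T$. It lies within three consecutive integers, so it suffices to find two consecutive integers in it. Choose $i\in[n]$ with $3i$ nearest to the coordinate $x$ of $p$. Then $f_i(p)$ is the largest of the $f_k(p)$, so it is positive. If $|x-3i|<3/2$, then $R(p)$ contains $3i$ and one of $3i\pm1$. Otherwise $x$ is midway between $3i$ and $3k$ for some $k=i\pm1$ in $[n]$. Then $f_k(p)=f_i(p)>0$, and $R(p)$ contains both $x-1/2$ and $x+1/2$.

Conversely, each run $R$ is carried by the point $\pt{\bar R}{5}$. Indeed, $|\bar R-j|\ge3/2$ for $j\notin R$. For $j\in R\cap W_i$ we have $|\bar R-j|\le1$, hence $|\bar R-3i|\le2$ and $f_i\ge1$.

Now let $P_i$ be a petal on which $t<1/4$. It contains none of the points $\pt{\bar R}{5}$, and it meets the chain at $\pt{3i}{1/8}$. At any $p\in P_i\cap T$, only $f_i$ can be positive, so $(x-3i)^2<t<1/4$ and $R(p)=W_i$. For finite $d$ this proves that we have realized $\C_d$.

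For $d=\infty$ we must still examine $P_2$. Its points carry only runs contained in $W_2$, and all three of these occur in $P_2$, at $t=1$ and $x=11/2,\,6,\,13/2$. If $R(p)=W_2$, then $|x-6|<1/2$, so $f_1,f_3<6-25/4<0$ and $p\in P_2$. The runs $\{5,6\}$ and $\{6,7\}$ arise outside all petals, at $\pt{5}{4}$ and $\pt{7}{4}$, where $f_1=0$ and $f_3=0$ respectively. So we have realized $\C_\infty$.

Finally let $Y=\{y<(3n+1)^2\}$. Points of $T$ and of $P_i\setminus K$ have $t\ge0$, that is $y\le x^2$, so they lie in $Y$. The codeword $\emptyset$ arises on the whole line $x=0$, and $A$ arises on the ray $x=3$, $y>9$. Both cross the boundary of $Y$, so ($\eta$) applies.
\end{proof}

\section{Establishing the Lower Bounds}\label{sec:lower}

We need two facts about convex sets. The first is a special case of Tietze's theorem on locally convex sets \cite{Tietze}, and it takes the place of the rigid structure lemma of \cite{CJLRS}.

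\begin{lemma}\label{lem:glue}
Let $X$ and $X'$ be intersecting closed convex sets. If $X\setminus X'$ and $X'\setminus X$ have disjoint closures, then $X\cup X'$ is convex.
\end{lemma}

\begin{proof}
Let $p\in X$ and $p'\in X'$, and choose $z\in X\cap X'$ nearest to the segment $S=[p,p']$. By symmetry we may assume that $z\notin\cl(X\setminus X')$. For small $\eps>0$, the point $(1-\eps)z+\eps p$ of $X$ then lies in $X'$ as well, and its distance to $S$ is at most $(1-\eps)\dist(z,S)$. Hence $z\in S$, and $S=[p,z]\cup[z,p']\subseteq X\cup X'$.
\end{proof}

The second fact, Lemma \ref{lem:sunflower}, is a form of Jeffs' sunflower theorem \cite{Sunflowers}. The case of three petals goes back to Lienkaemper, Shiu, and Woodstock \cite[Lemma 3.2]{LSW}; see also \cite[Lemma 4.2]{Liu}. The passage to an affine span follows \cite{GJMS}, and the use of a Radon-type partition parallels the use of Tverberg's theorem in \cite{Phenomena}. Our proof rests on the observation that petals can be merged without changing the center.

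\begin{lemma}\label{lem:merge}
Let $U,V_1,\ldots,V_r$ be open convex sets, $r\ge1$, with $U\cap V_i=K\ne\emptyset$ for all $i$. Then $U\cap\conv(V_1\cup\cdots\cup V_r)=K$.
\end{lemma}

\begin{proof}
Let $p\in U\setminus K$. A segment from a point of $K$ to $p$ contains a boundary point $z$ of $K$, and $z\in U$. Choose an affine function $f$ with $f(z)=0$ and $f<0$ on $K$. Then $f(p)\ge0$. If $v\in V_i$, the half-open segment $(z,v]$ lies in $V_i$, because $z\in\cl V_i$. Its points near $z$ also lie in $U$, hence in $K$, and so $f(v)<0$. Thus $f<0$ on $\conv(V_1\cup\cdots\cup V_r)$, and this set does not contain $p$.
\end{proof}

Suppose that any two of the convex sets $P_1,\ldots,P_n$ intersect in $K$, where $n\ge2$. Call $o\in K$ a \emph{deep point} if it has a neighborhood $N$ with $P_i\cap N\subseteq K$ for all $i$. For instance, interior points of $K$ are deep.

\begin{lemma}\label{lem:sunflower}
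In this setting let $o$ be a deep point, and let $p_i\in P_i$ for $i\in[n]$. If $\conv\{p_1,\ldots,p_n\}$ misses $\cl K$, then $o,p_1,\ldots,p_n$ are affinely independent.
\end{lemma}

\begin{proof}
Intersect all the sets with the affine span of these points, and call this span $\R^m$. We must show that $m\ge n$. Since $o$ is deep, $K$ contains $o$ and the points $o+\eps(p_i-o)$ for small $\eps>0$. These span $\R^m$, so $K$ has an interior point, which we take as the origin. Replace each $p_i$ by $(1-\eps)p_i$, with $\eps>0$ so small that their convex hull still misses $\cl K$. Now $p_i$ is interior to $P_i$, so after passing to interiors we may assume that $K$ and all the $P_i$ are open.

If $m<n$, the $p_i$ are linearly dependent. Separating the terms of a dependence by sign and scaling, we obtain a set $I\subseteq[n]$ and a point
\[
q=\sum_{i\in I}\lambda_ip_i=\sum_{k\notin I}\lambda_kp_k,\qquad\text{with all }\lambda_i,\lambda_k\ge0\text{ and }\sum_{i\in I}\lambda_i=1\ge\sum_{k\notin I}\lambda_k.
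\]
As $0\in K$, the point $q$ lies in both of the open convex sets
\[
U=\conv\Big(\bigcup_{i\in I}P_i\Big)\qquad\text{and}\qquad V=\conv\Big(K\cup\bigcup_{k\notin I}P_k\Big).
\]
Lemma \ref{lem:merge} gives $P_k\cap U=K$ for each $k\notin I$, and a second application gives $U\cap V=K$. So $q\in K$, although $q\in\conv\{p_1,\ldots,p_n\}$. This is a contradiction.
\end{proof}

We now apply these lemmas to our codes.

\begin{proposition}\label{prop:lower}
Let $2\le d\le\infty$, and consider an open or closed realization of $\C_d$ in $\R^m$.
\begin{itemize}
\item[(a)] We have $m\ge2$.
\item[(b)] If the realization is closed, then the chain is convex.
\item[(c)] If the chain is convex and the center has a deep point, then $m\ge d$. In particular, $d$ is finite.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Consecutive $B_j$ intersect, so $T$ is connected. If $m\le1$, then $P_1$, $P_2$, and $T$ are pairwise intersecting intervals. They therefore have a common point, contrary to $K\cap T=\emptyset$.

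(b) Let $T_k=\bigcup_{j\le k}B_j$, where $B_j=\emptyset$ for $j\notin J$. The set $T_2=B_2$ is convex. Suppose that $T_k$ is convex, with $2\le k\le3n$. It meets $B_{k+1}$, and since every run consists of two or three consecutive integers,
\[
T_k\setminus B_{k+1}\subseteq T_{k-1},\qquad B_{k+1}\setminus T_k\subseteq B_{k+2},\qquad T_{k-1}\cap B_{k+2}=\emptyset.
\]
The sets $T_{k-1}$ and $B_{k+2}$ are closed, so $T_{k+1}$ is convex by Lemma \ref{lem:glue}. By induction, $T$ is convex.

(c) Either $T$ is open or $K$ is closed, so $T$ misses $\cl K$. Let $o$ be a deep point. By Lemma \ref{lem:sunflower}, the points $o,p_1,\ldots,p_n$ are affinely independent for \emph{every} choice of $p_i\in P_i\cap T$. For finite $d$ this gives $m\ge d$.

For $d=\infty$, choose $p_1\in P_1\cap T$ and $p_3\in P_3\cap T$, so that $R(p_1)=W_1$ and $R(p_3)=W_3$. The segment $[p_1,p_3]\subseteq T$ is covered by $B_2\cup\cdots\cup B_5$ and $B_7\cup\cdots\cup B_{10}$. These two sets are both open or both closed, and each contains an endpoint. By connectedness, some point $p_2$ of the segment lies in both. Then $R(p_2)=W_2$, and the only codeword of $\C_\infty$ containing $W_2$ also contains $\alpha_2$. So $p_2\in P_2\cap T$, and $p_1,p_2,p_3$ are collinear, a contradiction.
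\end{proof}

\begin{theorem}\label{thm:vectors}
For $2\le d\le\infty$, the codes $\C_d$, $\C_d^\tau$, and $\C_d^\eta$ have embedding dimension vectors $(2,2,d)$, $(d,2,d)$, and $(2,d,d)$, respectively.
\end{theorem}

\begin{proof}
A realization of any of the three codes contains a realization of $\C_d$ of the same type. So all nine dimensions are at least $2$ by Proposition \ref{prop:lower}(a), and all are at most $d$ by Proposition \ref{prop:nondeg} and \eqref{eq:max}. Propositions \ref{prop:closed} and \ref{prop:open} now give
\[
\cdim(\C_d)=\cdim(\C_d^\tau)=2,\qquad\odim(\C_d)=\odim(\C_d^\eta)=2.
\]
In view of \eqref{eq:max}, it remains to show that $\nddim(\C_d)$, $\odim(\C_d^\tau)$, and $\cdim(\C_d^\eta)$ are at least $d$. In each case we verify the hypotheses of Proposition \ref{prop:lower}(c).
\begin{itemize}
\item In a closed non-degenerate realization of $\C_d$, the chain is convex by Proposition \ref{prop:lower}(b). The interiors of the petals have a common point, and it is deep.
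\item In an open realization of $\C_d^\tau$, the chain is convex by ($\tau$). The center is open, so all of its points are deep.
\item In a closed realization of $\C_d^\eta$, the chain is convex by Proposition \ref{prop:lower}(b). By ($\eta$) there is a point of $K$ outside $Y$. It is deep, with $N$ the complement of $Y$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Place $\C_a^\tau$, $\C_b^\eta$, and $\C_c$ on disjoint base sets. By Theorem \ref{thm:vectors} and Proposition \ref{prop:union}, their union has embedding dimension vector $(a,b,c)$.
\end{proof}

\section{Conclusion}

Every vector in Theorem \ref{thm:main} comes from the codes $\C_d$, in which one added neuron controls the open embedding dimension and another controls the closed embedding dimension. We chose these codes for ease of verification and not for size: when $c$ is finite, our example has $4(a+b+c)+2$ neurons. The following variant of the questions in \cite[Section 6]{Jeffs} asks how far this is from optimal.

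\begin{question}
Given $(a,b,c)$ as in Theorem \ref{thm:main}, how small can the base set of a code with this embedding dimension vector be?
\end{question}

\begin{thebibliography}{99}

\bibitem{CJLRS}
P.~Chan, K.~Johnston, J.~Lent, A.~Ruys de Perez, and A.~Shiu,
\emph{Nondegenerate neural codes and obstructions to closed-convexity},
SIAM J. Discrete Math. \textbf{37} (2023), 114--145.

\bibitem{CGIK}
J.~Cruz, C.~Giusti, V.~Itskov, and B.~Kronholm,
\emph{On open and closed convex codes},
Discrete Comput. Geom. \textbf{61} (2019), 247--270.

\bibitem{CIVY}
C.~Curto, V.~Itskov, A.~Veliz-Cuba, and N.~Youngs,
\emph{The neural ring: an algebraic tool for analyzing the intrinsic structure of neural codes},
Bull. Math. Biol. \textbf{75} (2013), 1571--1611.

\bibitem{GJMS}
B.~Gambacini, R.~A.~Jeffs, S.~Macdonald, and A.~Shiu,
\emph{Non-monotonicity of closed convexity in neural codes},
Vietnam J. Math. \textbf{50} (2022), 359--373.

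\bibitem{Sunflowers}
R.~A.~Jeffs,
\emph{Sunflowers of convex open sets},
Adv. in Appl. Math. \textbf{111} (2019), 101935.

\bibitem{Phenomena}
R.~A.~Jeffs,
\emph{Embedding dimension phenomena in intersection complete codes},
arXiv:1909.13406.

\bibitem{Jeffs}
R.~A.~Jeffs,
\emph{Open, closed, and non-degenerate embedding dimensions of neural codes},
Discrete Comput. Geom. \textbf{71} (2024), 764--786. Numbering follows arXiv:2111.01010.

\bibitem{LSW}
C.~Lienkaemper, A.~Shiu, and Z.~Woodstock,
\emph{Obstructions to convexity in neural codes},
Adv. in Appl. Math. \textbf{85} (2017), 31--59.

\bibitem{Liu}
W.~Liu,
\emph{Sharp threshold for non-monotonicity of closed convexity and locally good non-convex neural codes},
arXiv:2612.03391.

\bibitem{Tietze}
H.~Tietze,
\emph{\"Uber Konvexheit im kleinen und im gro{\ss}en und \"uber gewisse den Punkten einer Menge zugeordnete Dimensionszahlen},
Math. Z. \textbf{28} (1928), 697--707.

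\end{thebibliography}

\end{document}
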